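\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\bA}{\mathbf A}
\newcommand{\x}{\langle x\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\ }

\title{The Kato smoothing effect with full gain\\ for almost every superquadratic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

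\begin{document}
\maketitle

\begin{abstract}
For Schr\"odinger equations with time dependent potentials of growth $|x|^m$, $m>2$, Robbiano and Zuily proved a smoothing estimate with a gain of $1/m$ derivative. We show that for almost every potential in their class the same estimate holds with gain $1/2$ if $n\ge2$, and with every gain below $1/2$ if $n=1$. Both results are optimal. Trapping metrics are allowed, with a microlocal cut-off at the trapped set.
\end{abstract}

\section{Introduction}

This paper improves the exponent in the smoothing estimate of Robbiano and Zuily \cite{RZ} for superquadratic potentials. The subject starts with Yajima and Zhang \cite{YZ1,YZ2}. They studied $H=-\Delta+V(x)$ on $\R^n$ when, for some $m>2$,
\begin{equation}\label{YZ}
|\partial^\gamma V(x)|\le C_\gamma\x^{m-|\gamma|},\qquad V(x)\ge c|x|^m\ \text{ for large }|x|,
\end{equation}
where $\x=(1+|x|^2)^{1/2}$, and obtained for $\chi\in C_0^\infty(\R^n)$ the bound
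\begin{equation}\label{YZ2}
\int_0^T\|\chi(1-\Delta)^{\frac1{2m}}e^{-itH}u_0\|_{L^2}^2\,dt\le C\|u_0\|_{L^2}^2 .
\end{equation}
Theorem 1.1 of \cite{RZ} gives this gain of $1/m$ derivative for non trapping metrics and time dependent electric and magnetic potentials, with a source term and with the weight $\x^{-\frac{1+\nu}2}$. We prove that for almost every potential of that class the gain is in fact $1/2$ when $n\ge2$, however large $m$ is. When $n=1$ only the endpoint is missed. We also drop the self-adjointness hypothesis of \cite{RZ}, and we replace the non trapping hypothesis by a cut-off at the trapped set.

Local smoothing was first observed by Kato \cite{K} for the KdV equation. The gain $1/2$ for the free Schr\"odinger equation is due to Constantin and Saut \cite{CS}, Sj\"olin \cite{S} and Vega \cite{V}. Doi proved it for non trapping metrics and potentials of at most quadratic growth \cite{D2}, and showed that it fails at trapped geodesics \cite{D1}. Estimates away from the trapped rays, for decaying potentials, are in Marzuola, Metcalfe and Tataru \cite{MMT}. Prouff \cite{P} relates the subquadratic case to the classical escape rate. For $m>2$, D'Ancona and Fanelli \cite{DF} gave a Morrey--Campanato form of \eqref{YZ2} for potentials of low regularity. We know of no earlier result giving more than $1/m$ for a dense set of superquadratic potentials.

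We now fix the setting. Let $m>2$ and $T>0$. Let $S_T^\mu$ be the Fr\'echet space of real functions $V(t,x)$ on $[0,T]\times\R^n$, measurable in $t$, such that $|\partial_x^\gamma V|\le C_\gamma\x^{\mu-|\gamma|}$ for all $\gamma$. The operator and its principal symbol are
\begin{equation}\label{P}
P=\sum_{j,k=1}^n(D_j-a_j(t,x))g^{jk}(x)(D_k-a_k(t,x))+V(t,x),\qquad p=\sum_{j,k=1}^n g^{jk}(x)\xi_j\xi_k .
\end{equation}

\head{Structure assumptions.} These are the ones of \cite{RZ}:
\begin{equation}\label{H}
\left\{\begin{array}{l}
g^{jk}=g^{kj}\in S^0_T,\quad \nabla g^{jk}(x)=o(|x|^{-1})\ \text{as }|x|\to\infty,\quad p\ge c|\xi|^2\ \text{with }c>0,\\[2pt]
a_j\in S_T^{m/2},\quad V\in S_T^m .
\end{array}\right.
\end{equation}
Put $e=(p+\x^m)^{1/2}$. We use the classes $S(M)$ of the H\"ormander metric $\x^{-2}dx^2+e^{-2}d\xi^2$. Thus $q\in S(M)$ means $|\partial_x^\gamma\partial_\xi^{\gamma'}q|\le C_{\gamma\gamma'}M\x^{-|\gamma|}e^{-|\gamma'|}$. The Weyl operator $(e^s)^w$ is elliptic and symmetric, and its kernel is a finite dimensional subspace of $\mathcal S(\R^n)$. Adding the orthogonal projection on this kernel gives an invertible operator $E_s$.

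\head{Geometrical setting.} Let $\Phi_t$ be the Hamiltonian flow of $p$. The trapped set $\cK$ consists of the points of $\{p=1\}$ whose whole orbit is bounded. We make no assumption on it. An operator $B=b^w$, with $b\in S(1)$ real, is \emph{admissible} if $b(x,r\xi)=0$ for all $r\ge1$ and all $(x,\xi)$ in a neighbourhood of $\cK$ in $\{p=1\}$. For a non trapping metric $\cK$ is empty and $B=I$ is admissible.

We say that $P$ \emph{has the gain} $s$ if for every $\nu>0$ and every admissible $B$ there is $C$ such that
\begin{multline}\label{est}
\sup_{[0,T]}\|u(t)\|^2+\int_0^T\|\x^{-\frac{1+\nu}2}E_sBu\|^2dt\\
\le C\Big(\|u(0)\|^2+\int_0^T\|\x^{\frac{1+\nu}2}E_{-s}f\|^2dt+\Big(\int_0^T\|f_0\|\,dt\Big)^2\Big)
\end{multline}
whenever $u:[0,T]\to\mathcal S(\R^n)$ is Lipschitz and $(D_t+P)u=Bf+f_0$. Here $\|\cdot\|$ is the norm of $L^2(\R^n)$. The estimate of \cite[Theorem 1.1]{RZ} is the case $s=1/m$, $B=I$, $f_0=0$. Our main theorem replaces $1/m$ by $1/2$.

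\begin{thm}\label{T1}
There is a random real function $W\in C^\infty(\R\times\R^n)$, whose law depends only on $n,m$ and is carried by a compact subset of $S^m_T$, with the following property. Let $P$ satisfy \eqref{H} and let $c\ne0$ be real. Then, almost surely, $P+cW$ has the gain $\frac12$ if $n\ge2$, and has every gain $s<\frac12$ if $n=1$.
\end{thm}

The exceptional potentials keep the gain of \cite{RZ}, again with no dynamical or self-adjointness hypothesis.

\begin{thm}\label{T2}
Every $P$ satisfying \eqref{H} has the gain $\frac1m$.
\end{thm}

The exponents in Theorem \ref{T1} cannot be raised.

\begin{thm}\label{T3}
{\rm(i)} No $P$ satisfying \eqref{H} has a gain $s>\frac12$.

{\rm(ii)} Let $n=1$ and $P=D_x^2+V$, where $V\in S_T^m$ and $x\partial_xV\ge c|x|^m$ for large $|x|$, with $c>0$. Then $P$ does not have the gain $\frac12$. These $V$ form a non empty open subset of $S^m_T$.
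\end{thm}

\begin{rema}\rm
1) The constant in \eqref{est} is random, but the exceptional null set does not depend on $u$. For fixed $g^{jk}$ and $a_j$, the potentials with a given gain $s\le\frac12$ form a Borel set. Indeed countably many $B,\nu$ suffice, and \eqref{est} with a fixed $C$ is a closed condition on $V$. So Theorem \ref{T1} says that its conclusion holds for a prevalent set of $V\in S^m_T$, in the sense of \cite{HSY}. In particular this set is dense.

2) ``Almost every'' cannot be replaced by ``every''. If $B=I$ and $s>\frac{1+\nu}m$, the weighted norm on the left of \eqref{est} defines a space compactly embedded in $L^2$. Testing on eigenfunctions shows that $-\Delta+\x^m$ has no gain above $1/m$. On the other hand $\partial_x^\gamma W=o(|x|^{m-|\gamma|})$ uniformly. Hence $\x^m+W(t,x)$ satisfies \eqref{YZ} uniformly in $t$, and for $n\ge2$ it almost surely gives the gain $1/2$.

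3) As in \cite{RZ}, \eqref{est} is an a priori estimate. Weak limits of the damped evolutions of Section 2 give, for all $u_0\in L^2$, solutions of the homogeneous equation which satisfy it. For $B=I$ and $s>\frac{1+\nu}m$, the compactness just mentioned shows that these solutions cannot all conserve their mass. The mechanism is a form of stochastic acceleration (compare \cite{KP}): high frequency waves are driven to infinity in phase space before they can return many times. The time dependence of $W$ is therefore essential, and we claim no improvement for time independent potentials.
\end{rema}

\section{Proofs of the results}

Put $\alpha=\frac m2-1>0$. Fix a smooth non increasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $H^k=E_k^{-1}L^2$, $\cH^k=L^2([0,T],H^k)$ and $\cH=\cH^0$. Let $\Psi(M)$ be the set of Weyl operators with symbol in $S(M)$, and let $H_a$ be the Hamiltonian field of $a$.

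We use the Weyl calculus \cite[Sections 18.4--18.6]{Ho} in the following form. With $h=(e\x)^{-1}$, $a\in S(M)$ and $b\in S(M')$,
\begin{equation}\label{calc}
\begin{gathered}
a^wb^w-(ab)^w\in\Psi(MM'h),\qquad a^wb^w+b^wa^w-2(ab)^w\in\Psi(MM'h^2),\\
i[a^w,b^w]-(H_ab)^w\in\Psi(MM'h^3).
\end{gathered}
\end{equation}
Operators in $\Psi(1)$ are bounded. If $0\le a\in S(1/h)$, then $a^w\ge-C$ (G\aa rding's inequality). Each bound involves finitely many seminorms.

For $\lambda=1,2,4,\dots$ let $\varphi_\lambda=\chi(e/\lambda)-\chi(2e/\lambda)$ and $\Delta_\lambda=\varphi_\lambda^w$. Then
\begin{equation}\label{LP}
\sum_\lambda\Delta_\lambda=I,\qquad \|v\|_{H^k}^2\asymp\sum_\lambda\lambda^{2k}\|\Delta_\lambda v\|^2 .
\end{equation}
We also write $P$ for the Weyl symbol of $P$. Since $P-p\in S(e\x^{m/2})$, we have, uniformly in $t$,
\begin{equation}\label{HP}
H_Pa-H_pa\in S(M\x^\alpha)\ \text{ for }a\in S(M),\qquad H_Pe\in S(e\x^\alpha).
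\end{equation}

We begin with an escape function. Its construction follows Doi \cite{D2} and G\'erard and Sj\"ostrand \cite{GS}, and the final cut-off comes from \cite{RZ}.

\begin{lem}\label{Lesc}
The set $\cK$ is compact. For every admissible $b^w$ and every $\nu>0$ there is a real $q\in S(1)$, independent of the potentials, such that
\[
H_Pq\ge b^2e\x^{-1-\nu}-C\x^\alpha .
\]
\end{lem}

\pf Interpolation between the first and third derivatives gives $\nabla^2g^{jk}=o(|x|^{-2})$. Let $(g_{jk})$ be the inverse matrix and $r^2=\sum g_{jk}x_jx_k$. As $|x|\to\infty$,
\begin{equation}\label{conv}
H_pr^2=4x\cdot\xi+o(|x||\xi|),\qquad H_p(x\cdot\xi)=(2+o(1))p,\qquad H_p^2r^2=(8+o(1))p .
\end{equation}
We first work on $\{p=1\}$ and put $\theta=H_pr$. For $r\ge r_0$ we have $H_p^2r^2\ge6$, that is $rH_p\theta\ge3-\theta^2$. An orbit which meets the open set $\{r>r_0,\ \pm\theta>0\}$ goes to infinity as $t\to\pm\infty$. Hence $\cK$ is compact, and every other point has a neighbourhood which escapes uniformly in one time direction.

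Let $F$ be smooth and non decreasing, with $F=0$ for $r\le r_0$ and $F=1-r^{-\nu}$ for large $r$. Let $\psi$ be smooth and odd, with $\psi'>0$ on $(-1,1)$ and $\psi'=0$ elsewhere. Then $q_0=F(r)\psi(\theta)$ satisfies
\[
H_pq_0\ge F'\theta\psi(\theta)+2F\psi'(\theta)/r\ge0,
\]
and $H_pq_0\ge cr^{-1-\nu}$ for $r\ge r_1$, if $r_1$ is large.

If $\phi\ge0$ is supported near a point escaping forward, then $\int_0^\infty\phi\circ\Phi_{-t}\,dt$ is smooth and $H_p$ maps it to $\phi$. For backward escape we use $-\int_0^\infty\phi\circ\Phi_t\,dt$. Let $\mathcal V$ be an open neighbourhood of $\cK$ as in the definition of admissibility. A finite sum $q_1$ of such functions satisfies $H_pq_1\ge0$, and $H_pq_1\ge1$ on $\{r\le r_1\}\setminus\mathcal V$. For large $M$, the function $q_2=Mq_0+\chi(r/r_1)q_1$ satisfies $H_pq_2\ge0$ everywhere and $H_pq_2\ge c\x^{-1-\nu}$ outside $\mathcal V$.

Extend $q_2$ to be homogeneous of degree $0$ in $\xi$, and let $q$ be a large multiple of $q_2\,\chi(\x^m/p)$. Then $q\in S(1)$. Where $p>\x^m$ the inequality follows from \eqref{HP}. Elsewhere all terms are $O(e/\x)=O(\x^\alpha)$. \cqfd

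\head{Proof of Theorem \ref{T1}.}
We add a small damping at infinity and seek bounds independent of its size. Lemma \ref{Lmean} gives almost half a derivative on average, for each fixed datum. Lemma \ref{Lunif} makes this uniform in the data. Lemma \ref{Lret} shows that for $n\ge2$ a wave rarely returns to the origin, and this leads to the endpoint.

Fix $\zeta\in C_0^\infty((0,1))$ with $\zeta\ge0$ and $\zeta\not\equiv0$. For integers $N\ge2$ and $j\ge N^2$ put
\[
\eta_{N,j}=2^{-jm/N},\qquad\tau_{N,j}=2^{-j\alpha}\eta_{N,j}^2,\qquad
\phi_{N,j}(x)=\chi(2^{-j}|x|)\big(1-\chi(2^{1-j+j/N}|x|)\big).
\]
Thus $\phi_{N,j}=1$ for $2^{j-j/N}\le|x|\le2^j$. Let $\omega_{N,j,k}$, $k\in\mathbb Z$, be independent vectors uniformly distributed in $[-1,1]^n$. We define
\begin{equation}\label{W}
W(t,x)=\sum_{N,j,k}2^{j(m-1)}\eta_{N,j}\,\zeta(t/\tau_{N,j}-k)\,\phi_{N,j}(x)\ \omega_{N,j,k}\cdot x .
\end{equation}
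The sum is locally finite. The part with given $N,j$ is $O(2^{-j/N})$ in each seminorm of $S_T^m$, and $\sum_N\sum_{j\ge N^2}2^{-j/N}<\infty$. So $W$ is smooth, ranges over a compact subset of $S^m_T$, and satisfies $\partial_x^\gamma W=o(|x|^{m-|\gamma|})$.

Since $\zeta$ is arbitrary and $W$ is symmetric in law, we may take $c=1$. \emph{From now on $P$ includes $W$.} Constants do not depend on $\omega$. We call $(k\tau_{N,j},(k+1)\tau_{N,j})$ the interval of $\omega_{N,j,k}$. Let $\cF_t$ be generated by the variables whose interval begins strictly before $t$. A process $f$ is \emph{adapted} if $f(t)$ is $\cF_t$-measurable.

Fix $\nu>0$ and an admissible $B$, and set
\begin{equation}\label{A}
A=\x^{-\frac{1+\nu}2}E_{1/2}B,\qquad \bA v=(Av,\x^{\alpha/2}v).
\end{equation}
Choose $R_0\ge1$ such that $\cK$ lies over $\{|x|<R_0\}$. Then $b_0=1-\chi(|x|/R_0)$ is admissible. For $0<\sigma<1$, to be chosen later, and $0<\ve\le1$, put
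\[
\Gamma=b_0^2\x^{\alpha+\sigma},\qquad \cL_tX=i[P(t),X]-\ve(\Gamma X+X\Gamma).
\]
For symmetric $Q\in\Psi(1)$ the calculus gives
\begin{equation}\label{GQ}
\pm(\Gamma Q+Q\Gamma)\le C(1+\Gamma).
\end{equation}

\begin{lem}\label{Ldamp}
{\rm(i)} The equation $\partial_tu+iPu+\ve\Gamma u=0$ has a propagator $U_\ve(t,t')$, $t'\le t$. It is a contraction on $L^2$ and has norm at most $C_{k,\ve}$ on $H^k$. We put $\cU_\ve f(t)=\int_0^tU_\ve(t,t')f(t')\,dt'$.

{\rm(ii)} If $\tilde A$ is defined like $A$, with possibly different $B$ and $\nu$, then $A\cU_\ve\tilde A^*$ has norm at most $C_\ve$ on $\cH$.

{\rm(iii)} Let $G$ be a column of pseudo-differential operators such that $K=G\cU_\ve G^*$ is bounded on $\cH$. Let $\|K\|_t$ be its norm on $L^2([0,t],L^2)$. Then
\[
\|(\cU_\ve G^*f)(t)\|^2\le2\re\int_0^t(Kf,f)\,dt',\qquad
\int_{t_0}^t\|GU_\ve(t',t_0)v\|^2dt'\le2\|K\|_t\|v\|^2 .
\]
In particular $\re K\ge0$.
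\end{lem}

\pf (i) By \eqref{calc} and \eqref{HP}, conjugation by $E_k$ changes $iP+\ve\Gamma$ by an element of $\Psi(\x^\alpha)$. Since $C\x^\alpha\le\ve\Gamma+C_\ve$, the energy estimate holds in every $H^k$. It holds backward in time for the adjoint equation. The usual duality argument \cite[Section 23.1]{Ho} gives existence and uniqueness.

(ii) Lemma \ref{Lesc} and G\aa rding's inequality give a symmetric $Q\in\Psi(1)$ with $A^*A+\tilde A^*\tilde A\le i[P,Q]+C\x^\alpha$. By \eqref{GQ}, for large $M$ we have $M-Q\ge1$ and $\cL_t(M-Q)\le-A^*A-\tilde A^*\tilde A+C_\ve$. Let $u=\cU_\ve\tilde A^*f$ with $f\in C([0,T],\mathcal S)$. As $[\tilde A,Q]$ is bounded,
\[
\frac d{dt}((M-Q)u,u)\le-\|Au\|^2-\|\tilde Au\|^2+C_\ve\|u\|^2+C\|f\|(\|\tilde Au\|+\|u\|).
\]
Gronwall's lemma and density give (ii).

(iii) The first bound is the $L^2$ energy inequality. The second is dual to the same inequality for the adjoint equation. \cqfd

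The next lemma is the main step. As in Nash's work on diffusions \cite{N}, we use the decay of a convex functional of the averaged state. This functional is unchanged by Hamiltonian motion, so no knowledge of the long time dynamics is needed.

\begin{lem}\label{Lmean}
For every $\delta>0$ there is $C$, independent of $\ve,\lambda,t_0$, such that for every $\cF_{t_0}$-measurable $v$,
\[
\E\int_{t_0}^T\|\Delta_\lambda\bA U_\ve(t,t_0)v\|^2dt\le C\lambda^\delta\,\E\|v\|^2 .
\]
\end{lem}

\pf Fix $N$ so large that $9/N\le\delta$ and $l=\alpha-4m/N>0$. Let $J$ be the least integer with $2^{J-1}\ge2R_0\ve^{-1/\sigma}$. Then
\begin{equation}\label{J}
\ve\Gamma\ge\x^\alpha\ \text{ for }|x|\ge2^{J-1},\qquad \ve\x^\sigma\le C\ \text{ for }|x|\le2^J .
\end{equation}
Consider the finitely many $\omega_{N,j,k}$ with $j\le J$ whose intervals lie in $[t_0,T]$. Call their first coordinates $\omega_1,\omega_2,\dots$ and their intervals $I_1,I_2,\dots$, ordered by their right end points $t_1\le t_2\le\cdots$. We freeze all other variables. Then $v$ is a fixed vector, and we may assume $v\in\mathcal S$ and $\|v\|=1$. Write $U=U_\ve$ and $u(t)=U(t,t_0)v$.

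\smallskip
1) \emph{The averaged state.} Let $\rho_i(t)$ be the average over $\omega_1,\dots,\omega_i$ of the rank one operator $(\cdot,u(t))u(t)$. For $t\ge t_i$ we have $\rho_i(t)=U(t,t_i)\rho_i(t_i)U(t,t_i)^*$. Let $\kappa=1+\frac1{N(2n+1)}$. Between $t_i$ and $t_{i+1}$ (or $T$, for the last $i$) put
\[
\Sigma(t)=U(t,t_i)\,\rho_i(t_i)^\kappa\,U(t,t_i)^* .
\]
At $t_i$ this operator jumps from a value $\Sigma_i^-$ to $\rho_i(t_i)^\kappa$. Jumps at equal times are performed in succession.

The function $y^\kappa$ is operator convex, and $(U\rho U^*)^\kappa\le U\rho^\kappa U^*$ whenever $\rho\ge0$ and $\|U\|\le1$ \cite{HP}. Therefore, between $t_i$ and $t_{i+1}$ and at the $i$-th jump respectively,
\begin{equation}\label{sand}
\rho_i(t)^\kappa\le\Sigma(t)\le\rho_i(t),\qquad L_i:=\E_{\omega_i}\Sigma_i^--\rho_i(t_i)^\kappa\ge0 .
\end{equation}
By the upper bound and Lemma \ref{Ldamp}(i), $E_k\Sigma E_k$ has bounded trace for every $k$. This justifies the computations below.

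Put $\cM_t(X)=\E\tr(X\Sigma(t))$ and $d_i=\E\tr L_i$. Let $X$ be an operator, possibly random, which does not depend on the variables whose jumps occur between $t'$ and $t$. Then, summing over these jumps,
\begin{equation}\label{ito}
\cM_t(X)-\cM_{t'}(X)=\int_{t'}^t\cM_y(\cL_yX)\,dy-\sum\E\tr(XL_i).
\end{equation}
We take $X=I$, and then a deterministic symmetric $X=Q\in\Psi(1)$. With \eqref{GQ} this gives
\begin{equation}\label{loss}
\sum_id_i+2\ve\int_{t_0}^T\cM_t(\Gamma)\,dt\le1,\qquad\Big|\int_{t_0}^T\cM_t(i[P,Q])\,dt\Big|\le C_Q .
\end{equation}

We claim that for deterministic, bounded and symmetric $X$,
\begin{equation}\label{info}
|\E\,\omega_i\tr(X\Sigma_i^-)|\le C\big(d_i\,\E\tr(X^2\Sigma_i^-)\big)^{1/2}+C\|X\|d_i .
\end{equation}
By homogeneity and Taylor's formula there is $c>0$ such that, for $y,z\ge0$,
\[
y^\kappa-z^\kappa-\kappa z^{\kappa-1}(y-z)\ge c\,(y^{\kappa/2}-z^{\kappa/2})^2 .
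\]
As in the proof of Klein's inequality, apply this to the eigenvalues $y$ of $\rho_{i-1}(t_i)$ and $z$ of $\rho_i(t_i)$. Multiply by the squared modulus of the scalar product of the eigenvectors, and sum. The linear term has mean zero in $\omega_i$. With $S=\rho_{i-1}(t_i)^{\kappa/2}$, $\bar S=\rho_i(t_i)^{\kappa/2}$ and $S'=S-\bar S$, we get
\[
\E\tr(\Sigma_i^--S^2)+c\,\E\|S'\|_{HS}^2\le d_i,\qquad \Sigma_i^-\ge S^2 .
\]
Now $S^2-\bar S^2=SS'+S'S-S'^2$ and $\E\,\omega_i\tr(X\bar S^2)=0$. The Cauchy--Schwarz inequality gives \eqref{info}.

\smallskip
2) \emph{The effect of one variable.} Let $\chi_j(x)=\chi_0(2^{-j}x)$ be real, smooth and supported in $\Omega_j=\{2^{j-2}<|x|<2^j\}$, with $\sum_{j\in\mathbb Z}\chi_j^2=1$ for $x\ne0$. For a real $\psi\in C_0^\infty(\R^n)$, chosen in step 3, put
\[
X_j=\chi_j\,\psi(2^{-jm/2}D)\,\chi_j,\qquad Y_j=\chi_j\,(\partial_1\psi)(2^{-jm/2}D)\,\chi_j .
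\]
Let $\omega_i$ come from $\omega_{N,j,k}$. Write $w=2^{j\alpha}$, $\eta=\eta_{N,j}$ and $\tau=\tau_{N,j}$, so that $w\tau=\eta^2$ and $w\eta^4=2^{jl}$. Let $\cL_t'$ be $\cL_t$ with $\omega_i$ set to $0$. Since $\phi_{N,j}=1$ on $\Omega_j$,
\begin{equation}\label{kick}
\cL_tX_j=\cL_t'X_j-w\eta\,\omega_i\,\zeta(t/\tau-k)\,Y_j .
\end{equation}

Dilate $\Omega_j$ to unit size. Then $2^{-jm}P$ becomes a semiclassical differential operator with parameter $2^{-j(1+m/2)}=2^{-jm}w$ and uniformly smooth coefficients. By \eqref{J}, $\ve\Gamma/w$ is uniformly smooth there. Hence, if $\cL$ or $\cL'$ is applied $a\le2$ times to $X_j$, $X_j^2$ or $Y_j$, the result has norm $O(w^a)$ and its kernel is supported in $\Omega_j\times\Omega_j$. It therefore lies between $-Cw^a1_{\Omega_j}$ and $Cw^a1_{\Omega_j}$.

Let $\mu_i=\int_{I_i}\cM_t(1_{\Omega_j})\,dt$, and let $D_i$ be the sum of the $d_{i'}$ with $t_{i'}\in\overline{I_i}$. At the left end point of $I_i$, $\Sigma$ does not depend on $\omega_i$. Moreover $\cL_t'X_j$ involves neither $\omega_i$ nor any variable whose jump precedes $t$. We apply \eqref{ito} from that end point, using $\E\omega_i=0$ and $\E\omega_i^2=\frac13$. For almost all $t,t'\in I_i$ we obtain
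\[
\cM_t(\omega_i\cL_t'X_j)=O\big(w(w\mu_i+D_i)\big),\qquad
\cM_t(\omega_i^2Y_j)=\tfrac13\cM_{t'}(Y_j)+O(w\mu_i+D_i).
\]
Now apply \eqref{ito} to $\omega_iX_j$ up to the $i$-th jump. Insert \eqref{kick} and these two relations, averaged in $t'$. With $c_\zeta=\frac13\int\zeta$,
\[
\E\,\omega_i\tr(X_j\Sigma_i^-)=-c_\zeta\,w\eta\int_{I_i}\cM_t(Y_j)\,dt+O(\eta^2w\mu_i+D_i).
\]
Since $\tr(X_j^2L_{i'})\ge0$, \eqref{ito} also gives $\E\tr(X_j^2\Sigma_i^-)\le\cM_t(X_j^2)+Cw\mu_i$ for $t\in I_i$. Averaging in $t$ bounds this by $C\mu_i/\tau$. We use \eqref{info} and multiply by $\eta^3$:
\[
2^{jl}\int_{I_i}\cM_t(Y_j)\,dt\le C(d_i\,2^{jl}\mu_i)^{1/2}+C\eta\,2^{jl}\mu_i+C\eta^3D_i .
\]
Let $Z=\int_{t_0}^T\cM_t(\x^l)\,dt$, which is finite. For each $j$ the $D_i$ have sum at most $2$, and the intervals cover $[t_0,T]$ up to a set of length at most $2\tau$. Summing, we find for every $j_0\ge N^2$, with $C$ independent of $j_0$,
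\begin{equation}\label{sumY}
\sum_{j_0\le j\le J}2^{jl}\int_{t_0}^T\cM_t(Y_j)\,dt\le CZ^{1/2}+C\eta_{N,j_0}Z+C .
\end{equation}

\smallskip
3) \emph{Closing the estimate.} With $r$ as in \eqref{conv}, let $q_*=(x\cdot\xi)\langle r\rangle^le^{-2}$. It belongs to $S(\x^{l+1}e^{-1})\subset S(1)$. By \eqref{conv}, $H_p(\langle r\rangle^lx\cdot\xi)\ge\langle r\rangle^lp$ for large $|x|$. So \eqref{HP} gives
\[
H_Pq_*\ge\x^l\big(c-C\x^{m/2}/e\big)-C .
\]
The bracket is at least $c/2$ unless $|\xi|\le C'\x^{m/2}$. Take $\psi(\xi)=M\arctan(\xi_1)\chi(|\xi|/M')$, with $M$ large and then $M'$ large. Then $\partial_1\psi$ is as large as we wish on a given ball, and its negative part is as small as we wish everywhere. Using \eqref{J} for $|x|\ge2^{J-1}$, we get
\[
H_Pq_*+\sum_{j_0\le j\le J}2^{jl}\chi_j^2\,(\partial_1\psi)(2^{-jm/2}\xi)\ge c\x^l-C_{j_0}(1+\ve\Gamma),
\]
with $\psi$ and $c>0$ independent of $j_0$. These symbols are bounded in $S(1/h)$ uniformly in $\ve$. By G\aa rding's inequality,
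\[
c\x^l\le i[P,q_*^w]+\sum_{j_0\le j\le J}2^{jl}Y_j+C_{j_0}(1+\ve\Gamma).
\]
With \eqref{loss} and \eqref{sumY} this yields $cZ\le C_{j_0}+CZ^{1/2}+C\eta_{N,j_0}Z$. Choosing $j_0$ large we obtain $Z\le C$, uniformly in $\ve$.

Let $Q=(qe^{-8/N})^w$, with $q$ from Lemma \ref{Lesc}. Since $\x^\alpha e^{-8/N}\le\x^l$, \eqref{HP} and G\aa rding's inequality show that $G=\Delta_\lambda\bA$ satisfies
\[
\lambda^{-8/N}G^*G\le Ci[P,Q]+C\x^l .
\]
Hence $\int\cM_t(G^*G)\,dt\le C\lambda^{8/N}$. Finally $y\le\lambda^{1/N}y^\kappa+\lambda^{-2n-1}$ for $y\ge0$, and $\|G\|_{HS}^2\le C\lambda^{2n+1}$. By \eqref{sand},
\[
\E\|Gu(t)\|^2=\E\tr(G^*G\rho_i(t))\le\lambda^{1/N}\cM_t(G^*G)+C .
\]
Integration in $t$ ends the proof. \cqfd

To pass from a fixed datum to an operator norm we use a Landau--Kolmogorov inequality for semigroups, of the kind proved in \cite{KR}.

\begin{lem}\label{LK}
Let $K$ be a bounded operator on a Hilbert space with $\re K\ge-a$, $a\ge0$. Then $\|K\|\le C_k(a+\|K^k\|^{1/k})$ for every $k\ge2$.
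\end{lem}

\pf Let $L>a+\|K^k\|^{1/k}$. For $0\le t\le1$ we have $\|\exp(-tK/L)\|\le3$. By Taylor's formula the polynomial $\sum_{i<k}(-tK/L)^i/i!$ has norm at most $6$ on $[0,1]$. So its coefficients have norm at most $C_k$. \cqfd

\begin{lem}\label{Lunif}
For every $\delta>0$ we have $\ \sup_\ve\E\|E_{-\delta}\bA\,\cU_\ve\,\bA^*E_{-\delta}\|_{\cH\to\cH}<\infty$.
\end{lem}

\pf Let $\mu\le\lambda$, let $G$ be the column $(\Delta_\lambda\bA,\Delta_\mu\bA)$, and let $K=G\cU_\ve G^*$. By \eqref{LP} it suffices to prove $\E\|K\|\le C_\delta\lambda^{3\delta}$ for every $\delta>0$. The operator $K$ preserves adapted processes. Let $\mathcal N<\infty$ be its norm on them, for the norm $(\E\|f\|_\cH^2)^{1/2}$.

We use the Rademacher--Menshov splitting of $\{t'<t\}$. (See \cite{BDH} for related operator norm bounds on random Dyson series.) Bisect $[0,T]$ repeatedly, $L=1+\log_2\lambda$ times. The part of $K$ in which $t$ and $t'$ lie in the same smallest interval has norm $O(\lambda2^{-L})=O(1)$. The rest is a sum of $L$ operators. Each is a sum, over the intervals $I$ of one generation, of terms
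\[
1_{I^+}(t)\,GU_\ve(t,t_I)v_I,\qquad v_I=(\cU_\ve G^*1_{I^-}f)(t_I),
\]
where $t_I$ is the midpoint of $I$ and $I^-,I^+$ are its left and right halves.

If $f$ is adapted, then $v_I$ is $\cF_{t_I}$-measurable, and $\E\|v_I\|^2\le2\mathcal N\,\E\|1_{I^-}f\|_\cH^2$ by Lemma \ref{Ldamp}(iii). Lemma \ref{Lmean} now gives $\mathcal N\le C+CL(\lambda^\delta\mathcal N)^{1/2}$. Hence $\mathcal N\le C\lambda^{2\delta}$.

Apply $K^k$ to a deterministic orthonormal basis and sum. This gives
\[
\E\|K^k\|_{HS}^2\le\mathcal N^{2k-2}\,\E\|K\|_{HS}^2\le C_k\lambda^{4k\delta+2n+2}.
\]
Since $\re K\ge0$, Lemma \ref{LK} gives $\E\|K\|\le C_k\lambda^{2\delta+(n+1)/k}$. We take $k$ large. \cqfd

The last lemma concerns only the fixed damping $\ve=1$.

\begin{lem}\label{Lret}
Let $n\ge2$. If $\delta>0$ is small enough and $\sigma=\delta$, then for all adapted $f$,
\[
\E\|A\,\cU_1(b_0\x^{\alpha/2}f)\|_{\cH^{2\delta}}^2\le C\,\E\|f\|_{\cH^{-2\delta}}^2 .
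\]
\end{lem}

\pf Let $d=\x^{\alpha/2}\varphi_\lambda$ and $R=\lambda^{2/m}$, so that $R^\alpha=\lambda/R$. We shall find $\beta\in(0,1)$ and $N$ such that, whenever $\sigma\le\beta$ and $f$ is adapted,
\begin{equation}\label{goal}
\E\|A\,\cU_1b_0d^wf\|_\cH^2\le CR^{-\frac1{2N}}\,\E\|f\|_\cH^2 .
\end{equation}
By Lemma \ref{Ldamp}(i) the same operator has norm $O(\lambda^3)$ from $\cH^{-1}$ to $\cH^1$. Interpolation and summation in $\lambda$ then give the lemma. We may assume $\lambda$ large. We extend the deterministic potentials by $0$ for $t>T$.

Given $\beta$, take $N\ge16mn/\beta$. Let $j$ be the least integer with $2^j\ge4R$, and put
\[
\ell=R^{-\beta},\qquad\ell_1=2^{1+j-j/N}/R\asymp R^{-1/N}.
\]
Below, the exponents $C$ in $\ell^{-C}$ do not depend on $\beta,N,\sigma$.

\smallskip
1) \emph{The classical flow.} Fix $t_0$ and rescale by
\begin{equation}\label{scal}
x=RX,\qquad\xi=\lambda\Xi,\qquad t=t_0+R^{-\alpha}y .
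\end{equation}
The Hamiltonian becomes $\tilde P=\lambda^{-2}P$. By \eqref{HP} there is $y_0>0$ such that trajectories issued from the support of $\varphi_\lambda$ stay in the shell $\lambda/4\le e\le4\lambda$ for $0\le y\le y_0$. In this shell $|x|\le2^j$ and $|\partial_X^\gamma\partial_\Xi^{\gamma'}\tilde P|\le C|X|^{-|\gamma|}$.

By \eqref{HP} and \eqref{conv} there is $c_1>0$ such that $\frac d{dy}X\cdot\Xi\ge c>0$ when $\ell\le|X|\le c_1$. Decrease $y_0$ so that $X$ moves by at most $c_1/2$. A trajectory which avoids $|X|<\ell$ then stays either in $|X|\ge c_1/2$ or in $\ell\le|X|\le c_1$. In both cases $|X(y)|\ge c\max(\ell,|y-y_*|)$ for some $y_*$. Along such a trajectory,
\begin{equation}\label{log}
\int_0^{y_0}\frac{dy}{|X|}\le C\log\frac1\ell,\qquad\int_{t_0}^{t_0+y_0R^{-\alpha}}\Gamma\,dt\ge cR^\sigma .
\end{equation}
In the variables $(\delta X/|X|,\delta\Xi)$ the linearized system has coefficients $O(1/|X|)$. Its fundamental matrix between any two times is therefore $O(\ell^{-C})$. By induction, each derivative of the flow and of its inverse is $O(\ell^{-C})$ along these trajectories, with $C$ depending on the order.

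Call a symbol \emph{tame} if it is supported in the part of the shell where $|X|\ge\ell$, and each of its derivatives in $(X,\Xi)$ is $O(\ell^{-C})$. For all $a,a'$, a tame symbol has seminorms $O(\ell^{-C}\lambda^{-a}R^{-a'})$ in $S(e^a\x^{a'})$.

For initial points with $|X|\ge\ell_1$ put
\[
\vartheta=1-\chi\Big(\frac{M}{\ell}\int_0^{y_0}\chi\Big(\frac{|X(y)|}{2\ell}\Big)dy\Big).
\]
The speed is bounded. So, for a large constant $M$, $\vartheta=1$ near every point whose trajectory meets $|X|\le\ell$. Also $\vartheta=0$ unless the trajectory meets $|X|\le4\ell$. We write $d=d_0+d_1+d_2$ with
\[
d_0=\chi(|X|/\ell_1)\,d,\qquad d_1=\vartheta\,(d-d_0),\qquad d_2=(1-\vartheta)(d-d_0).
\]
The symbols $R^{-\alpha/2}d_1$ and $R^{-\alpha/2}d_2$ depend on $t_0$ and $\omega$, and are uniformly tame. In \eqref{goal} we apply this splitting to the source at each time $t_0$.

\smallskip
2) \emph{Returns are rare.} We claim that at every point of the support of $d-d_0$,
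\begin{equation}\label{rare}
\mathbb P(\vartheta\ne0\mid\cF_{t_0})\le CR^{-\beta/2}.
\end{equation}
Let $\omega',\omega''$ be the first two vectors $\omega_{N,j,k}$ whose intervals begin at or after $t_0$, and freeze all the others. After rescaling, these intervals have length $\theta\asymp R^{-2m/N}\ll\ell_1$. Until they end the trajectory stays in $|X|\ge\ell_1/2$, where $\phi_{N,j}=1$. There the two terms of \eqref{W} are linear in $X$, with amplitude $\eta\asymp R^{-m/N}$.

Differentiate the trajectory in $(\omega',\omega'')$. Write $\delta X=\eta\theta^2Y$ and $\delta\Xi=\eta\theta Y'$, and parametrize the two intervals by $z\in[0,2]$. Up to coefficients of size $O(\theta/\ell_1)=o(1)$, the linearized system is
\[
\frac{dY}{dz}=2g\,Y',\qquad\frac{dY'}{dz}=-\zeta(z)\,\delta\omega'-\zeta(z-1)\,\delta\omega'',\qquad Y(0)=Y'(0)=0,
\]
where $g$ is the matrix $(g^{jk})$ at the initial point. With $\bar\zeta=\int\zeta$ and $\bar z=\bar\zeta^{-1}\int z\zeta$, its solution satisfies
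\[
Y'(2)=-\bar\zeta(\delta\omega'+\delta\omega''),\qquad Y(2)=-2\bar\zeta g\big((2-\bar z)\delta\omega'+(1-\bar z)\delta\omega''\big).
\]
This linear map has a uniformly bounded inverse. The cube $[-1,1]^{2n}$ is convex. So the map from $(\omega',\omega'')$ to the point $(X,\Xi)$ reached at the end of the two intervals is injective, with Jacobian at least $c(\eta^2\theta^3)^n$. The law of this point has density at most $CR^{8mn/N}\le CR^{\beta/2}$.

The later flow preserves volume and does not depend on $\omega',\omega''$. A trajectory in the shell which meets $|X|\le4\ell$ lies in $\{|X|\le C\ell,\ |\Xi|\le C\}$ at one of $O(1/\ell)$ equally spaced times. The points leading to such trajectories thus fill a volume $O(\ell^{n-1})$. Since $n\ge2$, \eqref{rare} follows.

\smallskip
3) \emph{The terms $d_0$ and $d_1$.} Let $\nu'=\frac1{2N}$ and $\Lambda=\x^{\frac{1+\nu'}2}E_{-1/2}$. By Lemma \ref{Ldamp}(ii), $\|A\,\cU_1b_0F\|_\cH\le C\|\Lambda F\|_\cH$ for all $F$ and all $\omega$. The calculus gives
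\[
\|\Lambda d_0^w\|^2\le C\lambda^{-1}(\ell_1R)^{1+\nu'+\alpha}\le C\ell_1R^{\nu'}\le CR^{-\frac1{2N}} .
\]
The symbol $\tilde d=R^{-\nu'/2}\x^{\frac{1+\nu'}2}e^{-1/2}d_1$ is tame, and $|\tilde d|\le C\vartheta$. By \eqref{calc},
\[
R^{-\nu'}\|\Lambda d_1^wv\|^2\le((\tilde d^{\,2})^wv,v)+C\ell^{-C}\lambda^{-1}\|v\|^2 .
\]
The symbol $\E(\tilde d^{\,2}\mid\cF_{t_0})$ is tame. By \eqref{rare} it is at most $CR^{-\beta/2}\varphi_\lambda^2$. The difference of these two symbols has seminorms $O(\ell^{-C}\lambda^{-1})$ in $S(e)$. Since $f(t_0)$ is $\cF_{t_0}$-measurable, G\aa rding's inequality gives
\[
\E\|\Lambda d_1^wf(t_0)\|^2\le CR^{\nu'}\big(R^{-\beta/2}+\ell^{-C}\lambda^{-1}\big)\,\E\|f(t_0)\|^2 .
\]

\smallskip
4) \emph{The term $d_2$.} Let $t_1=t_0+y_0R^{-\alpha}$, $F(t)=U_1(t,t_0)b_0d_2^w$ and $\rho=FF^*$. Then
\[
\partial_t\rho+i[P,\rho]+\Gamma\rho+\rho\Gamma=0 .
\]
On $[t_0,t_1]$ let $\Theta$ solve $\partial_t\Theta+H_P\Theta+2\Gamma\Theta=0$ with $\Theta(t_0)=d_2^2$. The trajectories issued from the support of $d_2$ avoid $|X|\le\ell$, and $R^\sigma\le1/\ell$. So $R^{-\alpha}\Theta$ is tame. By \eqref{log}, $\Theta(t_1)=O(R^{-\infty})$ with all its derivatives.

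By \eqref{calc}, $\Theta^w$ satisfies the equation of $\rho$ up to an error of size $O(\ell^{-C}R^{\alpha-2})$ in $\Psi(e^{-1})$. Here we regard $\Theta$ as an element of $S(\x^2)$ and use $\Gamma\in S(e)$. Since $b_0=1$ near the support of $d_2$, the difference $\rho(t_0)-\Theta(t_0)^w$ is $O(\ell^{-C}R^{-2})$ in $\Psi(e^{-1})$. As $U_1$ is bounded on $H^{1/2}$, Duhamel's formula gives
\[
\|\rho(t)-\Theta(t)^w\|_{H^{-1/2}\to H^{1/2}}\le C\ell^{-C}R^{-2},\qquad t_0\le t\le t_1 .
\]
Moreover $\|A\Theta^wA^*\|\le C\ell^{-C}R^\alpha\lambda R^{-1-\nu}=C\ell^{-C}R^{2\alpha-\nu}$. At time $t_1$, and hence at all later times, $\|F(t)\|_{L^2\to H^{1/2}}\le C\ell^{-C}R^{-1}$. Thus for $t_0\le t\le T$,
\[
\|AU_1(t,t_0)b_0d_2^w\|\le C\ell^{-C}\big(R^{\alpha-\nu/2}\,1_{t-t_0\le y_0R^{-\alpha}}+R^{-1}\big).
\]
By Schur's test this kernel defines an operator of norm at most $C\ell^{-C}(R^{-\nu/2}+R^{-1})$ on $\cH$.

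Only finitely many exponents $C$ have occurred. For small $\beta$, steps 3 and 4 therefore give \eqref{goal}. \cqfd

\head{End of the proof of Theorem \ref{T1}.}
It is enough to treat one pair $(B,\nu)$ and one $s\le\frac12$ at a time. Indeed we may take $\nu=1/k$, and countably many admissible $B_k$ whose symbols equal $1$ outside shrinking conic neighbourhoods of $\cK$. For any admissible $B$ and large $k$, the operators $B-BB_k$ and $B-B_kB$ lie in $\Psi(e^{-1})$. These errors are absorbed by the terms $\sup\|u\|$ and $f_0$ in \eqref{est}. Also \eqref{est} for one $s$ implies it for smaller $s$.

Let $G=E_{s-1/2}A$, and let $\ve$ tend to $0$ along a fixed sequence. It suffices to show that almost surely
\begin{equation}\label{liminf}
\liminf_{\ve\to0}\|G\cU_\ve G^*\|<\infty .
\end{equation}
Indeed $Bf=G^*f_1$ with $\|f_1\|\le C\|\x^{\frac{1+\nu}2}E_{-s}f\|$, and
\[
u=U_\ve(\cdot,0)u(0)+\cU_\ve(iG^*f_1+if_0+\ve\Gamma u).
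\]
Since $\ve\Gamma u\to0$ in $L^1([0,T],L^2)$, Lemma \ref{Ldamp}(iii) and \eqref{liminf} give \eqref{est}. For $s<\frac12$ and any $n$, \eqref{liminf} follows from Lemma \ref{Lunif} and Fatou's lemma.

Now let $s=\frac12$ and $n\ge2$, so that $G=A$. Take $\sigma=\delta$ as in Lemma \ref{Lret}. By Duhamel's formula,
\[
K:=A\cU_\ve A^*=K_0+K_1,\qquad K_0=A\cU_1A^*,\qquad K_1=(1-\ve)A\,\cU_1\Gamma\,\cU_\ve A^* .
\]
By Lemma \ref{Ldamp}, $K_1$ is bounded, $\|K_0\|\le C$ and $\re K_1\ge-C$, with $C$ independent of $\ve$. We shall estimate a power of $K_1$.

Let $Z_t=\|E_{-\delta}\bA\,\cU_\ve\,\bA^*E_{-\delta}\|_t$. This process is adapted and non decreasing. Fix $M\ge1$, let $\mathbf 1$ be the indicator of $\{Z_t\le M\}$, and put
\[
\tilde K=\mathbf 1K_1=(1-\ve)\,\mathbf 1\,\big(A\,\cU_1b_0\x^{\alpha/2}\big)\,\big(b_0\x^\delta\big)\,\big(\mathbf 1\,\x^{\alpha/2}\cU_\ve A^*\big).
\]
The second equality holds by causality. The last factor maps $\cH^\delta$ to $\cH^{-\delta}$ with norm $O(M)$. The middle one maps $\cH^{-\delta}$ to $\cH^{-2\delta}$. Both preserve adapted processes. Lemma \ref{Lret} gives, for adapted $f$,
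\begin{equation}\label{ad}
\E\|\tilde Kf\|_{\cH^{2\delta}}^2\le C_M\,\E\|f\|_{\cH^\delta}^2 .
\end{equation}
The same argument applies with $\cU_\ve A^*f$ replaced by $1_{t\ge t_0}U_\ve(t,t_0)A^*E_{n+1}^{-1}v$. By Lemma \ref{Ldamp}(iii) the bound is then $C_M\|A^*E_{n+1}^{-1}v\|^2$. The operator $A^*E_{n+1}^{-1}$ is Hilbert--Schmidt. Summing over an orthonormal basis of vectors $v$ and integrating in $t_0$, we get
\begin{equation}\label{HS}
\E\|\tilde KE_{n+1}^{-1}\|_{HS(\cH,\cH^{2\delta})}^2\le C_M .
\end{equation}

By \eqref{LP}, $K_1^k$ is the sum, in the strong topology, of the products
\[
F=\Delta_{\lambda_k}K_1\Delta_{\lambda_{k-1}}\cdots K_1\Delta_{\lambda_0}.
\]
We cut such a product at its lowest frequency $\lambda_i$. That is, $F=F_+(E_{n+1}\Delta_{\lambda_i}E_{n+1})F_-$ with
\[
F_+=\Delta_{\lambda_k}K_1\cdots\Delta_{\lambda_{i+1}}K_1E_{n+1}^{-1},\qquad
F_-^*=\Delta_{\lambda_0}K_1^*\cdots\Delta_{\lambda_{i-1}}K_1^*E_{n+1}^{-1}.
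\]
The middle factor has norm $O(\lambda_i^{2n+2})$. On the event $\mathcal A=\{Z_T\le M\}$ we have $K_1=\tilde K$. Also $\Delta_\lambda$ maps $\cH^{2\delta}$ to $\cH^\delta$ with norm $O(\lambda^{-\delta})$. We apply $F_+$, with $\tilde K$ in place of $K_1$, to a deterministic orthonormal basis of $\cH$. Using \eqref{HS} once and then \eqref{ad} repeatedly, we find
\[
\E\big(1_{\mathcal A}\|F_+\|^2\big)\le C_{M,k}\prod_{i'>i}\lambda_{i'}^{-2\delta}.
\]

The same bound holds for $F_-$, with the product over $i'<i$. Indeed the change $t\mapsto T-t$, followed by complex conjugation, turns $K_1^*=A(\cU_\ve^*-\cU_1^*)A^*$ into the operator $K_1$ of a problem of the same kind. In that problem $a_j$ changes sign, $b$ becomes $b(x,-\xi)$, $\zeta$ is reflected and the time grids are shifted. None of this affects the proofs, and $Z_T$ is unchanged. We take $\delta$ small enough for both problems.

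Choose $k$ with $k\delta/2\ge2n+3$. Since $\lambda_i$ is the lowest frequency, the Cauchy--Schwarz inequality gives
\[
\E\big(1_{\mathcal A}\|F\|\big)\le C_M\lambda_i^{2n+3}\prod_{i'=0}^k\lambda_{i'}^{-\delta}\le C_M\prod_{i'=0}^k\lambda_{i'}^{-\delta/2}.
\]
The right side is summable, so $\E(1_{\mathcal A}\|K_1^k\|)\le C_M$. By Lemma \ref{LK}, $\E(1_{\mathcal A}\|K\|)\le C_M$. By Lemma \ref{Lunif} the complement of $\mathcal A$ has probability at most $C/M$. Therefore
\[
\sup_\ve\mathbb P(\|K\|>L)\le C/M+C_M/L .
\]
By Fatou's lemma the same bound holds for $\mathbb P(\liminf_\ve\|K\|>L)$. We let $L\to\infty$ and then $M\to\infty$. This proves \eqref{liminf}. \cqfd

\head{Proof of Theorem \ref{T2}.}
We follow the commutator argument of \cite{RZ}, with the symbol $q$ of Lemma \ref{Lesc}. Let $G=\x^{-\frac{1+\nu}2}E_{1/m}B$ and $Q=(qe^{\frac2m-1})^w$. Since $\x^\alpha\le e^{1-2/m}$, \eqref{HP} and G\aa rding's inequality give $i[P,Q]\ge cG^*G-C$. Write $Bf=G^*f_1$ as above and take $M\ge\|Q\|+1$. As $[G,Q]$ is bounded,
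\[
\frac d{dt}((M-Q)u,u)\le-\frac c2\|Gu\|^2+C\big(\|u\|^2+\|f_1\|^2+\|f_0\|\|u\|\big).
\]
Gronwall's lemma gives \eqref{est} with $s=1/m$. \cqfd

\head{Proof of Theorem \ref{T3}.}
(i) Take $B=b_0$. On a small ball where $b_0=1$, choose a real solution $\phi$ of $p(x,\nabla\phi)=1$ and a non zero test function $\psi$. Let $u=\exp(i\lambda\phi-i\lambda^2t)\psi$. Then $f=(D_t+P)u$ equals $\lambda\exp(i\lambda\phi-i\lambda^2t)$ times a function bounded in $C_0^\infty$ of the ball. As $\nabla\phi\ne0$, \eqref{est} gives $\lambda^{2s}\le C(1+\lambda^{2-2s})$ for large $\lambda$. Hence $s\le\frac12$.

(ii) Take $B=I$ and use \eqref{scal} with $t_0=0$. The equation becomes semiclassical, with parameter $\hbar=(R\lambda)^{-1}$ and potential $\tilde V=\lambda^{-2}V$. On bounded sets $\partial_X^2\tilde V$ is bounded and H\"older continuous in $X$ with exponent $\min(1,m-2)$, uniformly in $y$ and $\lambda$. Moreover, as $\lambda\to\infty$,
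\[
c|X|^{m-1}-o(1)\le(\operatorname{sgn}X)\,\partial_X\tilde V\le C|X|^{m-1}+o(1).
\]
On a monotone arc of a trajectory, $d\Xi^2/dX=-\partial_X\tilde V$. So a trajectory leaving $X=0$ with $|\Xi|\asymp1$ turns at $|X|\asymp1$, and returns to $X=0$ after a time $\asymp1$ with $|\Xi|\asymp1$.

Fix $k$ and follow the trajectory issued from $(0,1)$ until just after its $k$-th return, which occurs at a time $t_k=O(R^{-\alpha})$. Replace $\tilde V$ by its second order Taylor polynomial at $X(y)$. The resulting equation has an exact normalized Gaussian solution $u$ centred on the trajectory, of widths $O(\hbar^{1/2})$ in $X$ and $\Xi$ (the wave packet of \cite{Ha}). By the H\"older bound, $f_0=(D_t+P)u$ satisfies $\int\|f_0\|\,dt\to0$ on this time interval.

In the original variables $u$ has spatial width $O((R/\lambda)^{1/2})=o(1)$ and frequency $\xi(t)+o(\lambda)$, and its centre moves with speed $2|\xi(t)|$. So each passage through $|x|\le1$ contributes at least $c'>0$ to the left side of \eqref{est} with $s=\frac12$.

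Finally multiply $u$ by $\chi(|\xi(t_k)|(t-t_k))$. This creates a source $f$ of size $|\xi(t_k)|$, lasting a time $|\xi(t_k)|^{-1}$, at bounded distance from the origin. It contributes at most $C'$ to the right side. In the limit $\lambda\to\infty$, the constants $c'$ and $C'$ do not depend on $k$. Thus \eqref{est} would give $(k-1)c'\le C(1+C')$ for every $k$, which is impossible. \cqfd

\end{document}
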